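\documentclass[12pt]{amsart}
\usepackage{amssymb,array,fullpage,euscript}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cl}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\gt}{\mathfrak}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\es}{{\mathfrak s}}
\newcommand{\el}{{\mathfrak l}}
\newcommand{\tri}{\mathfrak{sl}_2}
\newcommand{\bbk}{\Bbbk}
\newcommand{\gS}{{\EuScript S}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\Sp}{{\rm Sp}}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\La}{\Lambda}
\newcommand{\FA}{{\rm({\sf FA})}}
\newcommand{\RF}{{\rm({\sf RF})}}
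\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Hom}{Hom}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\setlength{\parskip}{3pt plus 2pt minus 0pt}

\title[Semi-direct products in type {\sf A}]{Semi-direct products involving $\SL_n$\\ with free algebras of symmetric invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find all finite-dimensional $\gt{sl}_n$-modules $V$ for which the symmetric invariants of
$\gt{sl}_n\ltimes V$ form a polynomial ring. The other simple types are due to Panyushev and Yakimova,
so the classification is now complete for all simple Lie algebras. Along the way we prove their
conjecture on $\La^2\bbk^n\oplus(\La^2\bbk^n)^*$ with $n$ odd.
\end{abstract}
\maketitle

\section*{Introduction}

\noindent
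The field $\bbk$ is algebraically closed and of characteristic zero. A module $V$ over a connected
semisimple group $G$ with Lie algebra $\g$ gives rise to the Lie algebra $\es=\g\ltimes V$, in which $V$ is an
Abelian ideal, and to the group $S=G\ltimes\exp(V)$. One says that $(G,V)$ has property \FA\ if the algebra of
symmetric invariants $\gS(\es)^S=\bbk[\es^*]^S$ is a polynomial ring, and that $V$ is {\it coregular\/} if
$\bbk[V^*]^G$ is one.

For $V=0$, property \FA\ is Chevalley's theorem, and for $V=\g$ it goes back to Takiff~\cite{takiff}.
Many other non-reductive Lie algebras with free algebras of invariants have been found among truncated parabolic
subalgebras~\cite{FMJ}, centralisers~\cite{ppy}, and $\mathbb Z_2$-contractions~\cite{coadj,contr,Y16}.
Yakimova~\cite{Y} raised the following problem:
\\ \indent
{\sl Find all pairs $(G,V)$ with $G$ simple that have\/} \FA.
\\ \indent
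Such a $V$ is coregular, and the coregular modules are listed in~\cite{gerry,ag79}. Panyushev and Yakimova solved
the problem for the exceptional groups in~\cite{exc}, and for the orthogonal and symplectic groups in~\cite{PY}.
They single out type {\sf A} as the hardest case, and only parts of it were known.
Sums of copies of $\bbk^n$ and its dual are settled in~\cite{Y}. Modules with a toral generic stabiliser are
studied in~\cite{cov}. The module $\La^2\bbk^n\oplus(\La^2\bbk^n)^*$ has \FA\ for even $n$, and the same is conjectured for odd
$n$~\cite[Section~3]{PY}. A few further modules come from maximal parabolic subalgebras
or from their contractions, the subjects of~\cite{FMJ} and~\cite{FM}.

Here we solve the problem for $\SL_n$. Besides the cases found in~\cite{Y}, there are exactly four series of coregular
modules, up to duality, for which \FA\ fails (Theorem~\ref{thm:main}). In fact we decide for {\bf every}
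$\SL_n$-module, coregular or not, whether $\gS(\es)^S$ is a polynomial algebra over $\bbk[V^*]^G$.
The resulting answer for all simple groups is Corollary~\ref{cl:all}, and the conjecture just mentioned is a part of
Theorem~\ref{thm:dual}. In one of the new series $\gS(\es)^S$ is the ring of a singular hypersurface. In the
other three, one of its graded components is a non-free module attached to multiplication of binary forms.

Section~\ref{sect:prelim} contains two criteria for polynomiality. In Section~\ref{sect:table} we state the
classification and reduce it to the modules of Table~\ref{table}. Those built from one bilinear form, from two bilinear forms,
and from trivectors are treated in Sections~\ref{sect:one}, \ref{sect:two}, and~\ref{sect:tri}, respectively.

{\sl\underline{Notation}.} We put $U=\bbk^n$ and $r=[n/2]$, and write $\vp_i$ for the module with the $i$-th fundamental
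highest weight; thus $\vp_i=\La^iU$ for $\SL_n$. The stabilisers of a point $x$ are $G_x$ and $\g_x$.
An open subset is {\it big\/} if its complement has codimension at least~$2$.
By {\it Igusa's lemma\/} we mean the following \cite[Theorem~4.12]{VP}: an invariant morphism from a module onto an affine space is the
quotient morphism if its generic fibres contain dense orbits.

\section{Preliminaries on the invariants of a semi-direct product}
\label{sect:prelim}

\noindent
Set $W=V^*$, $\cA=\bbk[W]^G$, and $\cR=\bbk[\es^*]^S$. Points of $\es^*$ are pairs $(\gamma,x)\in\g^*\times W$; for
$\g=\gt{sl}_n$ the trace form makes $\gamma$ a traceless matrix. The ring $\cR$ is bi-graded.
The word {\it degree\/} refers to the degree in $\gamma$, so that $\cR=\bigoplus_d\cR_d$ with $\cR_0=\cA$.
Fixing $x$ in $H\in\bbk[\es^*]$ gives an element $H(x)\in\gS(\g)$. The group $\exp(V)$ acts on $\g^*\times\{x\}$ by all translations along the
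annihilator of $\g_x$, see~\cite[Section~2]{PY}. Hence
\begin{equation}\label{eq:R}
H\in\cR \iff H \text{ is $G$-invariant and } H(x)\in\gS(\g_x)\text{ for generic } x.
\end{equation}
For such $H$, one has $H(x)\in\gS(\g_x)^{G_x}$ for all $x$. This description is valid for any connected group $L$ acting on a
vector space $W'$, and we denote the corresponding ring by $\cR(L,W')$.

We say that $(G,V)$ has property \RF, or is {\it relatively free}, if $\cR$ is a polynomial algebra over $\cA$ with
homogeneous generators. Then each $\cR_d$ is a free $\cA$-module. If $\cR$ is a polynomial ring, its generators can be taken
bi-homogeneous, and those of degree $0$ generate $\cA$. Therefore
\begin{equation}\label{eq:FA}
\FA \iff \RF \text{ and $V$ is coregular}.
\end{equation}

The group $S$ is connected and has no characters. So $\cR$ contains the irreducible factors of its elements, and $\cR$ and $\cA$ are
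factorial. By Ra\"is' formula~\cite{rais}, the transcendence degree of $\cR$ over $\cA$ is the index $\ind\g_x$ for generic $x$.
Both lemmas below are variants of results of Yakimova, see \cite[Section~2]{Y} and \cite[Lemma~3.5]{Y16}.

\begin{lm}\label{lm:ind1}
If $\ind\g_x\le1$ for generic $x$, then \RF\ holds.
\end{lm}
\begin{proof}
Suppose that $\cR\ne\cA$, and let $H,H'\in\cR$ be irreducible and homogeneous of degrees $d,d'>0$. The quotient
$H'^d/H^{d'}$ has degree $0$, so $H$ is transcendental over the field that it generates together with $\cA$. Hence this quotient is
algebraic over $\cA$ and lies in $\bbk(W)$. Unique factorisation gives $H'\in\bbk H$. Thus $\cR=\cA[H]$.
\end{proof}

\begin{lm}\label{lm:crit}
Let $0\ne f\in\cA$, and let $H_1,\dots,H_\ell$ be homogeneous elements of $\cR_f=\cR[1/f]$. Assume that
\begin{itemize}
\item[\sf (a)] for generic $x$, the $H_i(x)$ freely generate $\gS(\g_x)^{\g_x}$;
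\item[\sf (b)] every $G$-stable prime divisor in $W_f=\{f\ne0\}$ contains a point $y$ such that the $H_i(y)$ are algebraically independent.
\end{itemize}
Then $H_1,\dots,H_\ell$ freely generate $\cR_f$ over $\cA_f$.
\end{lm}
\begin{proof}
Let $H\in\cR_f$ be homogeneous and let $M_j$ be the monomials in the $H_i$ of the same degree. The set of $x\in W_f$ where the
$M_j(x)$ are linearly independent is open and $G$-stable, and it is big by {\sf (b)}. By {\sf (a)}, on this set
$H(x)=\sum c_j(x)M_j(x)$ with uniquely determined regular functions $c_j$. These are $G$-invariant and hence lie in $\cA_f$.
\end{proof}

\section{The classification and the table}
\label{sect:table}

\noindent
Trivial summands of $V$ merely add free variables to $\cA$ and $\cR$, so we exclude them. An outer automorphism of $\SL_n$ interchanges $V$ and $V^*$, so
we work up to duality.

\begin{thm}\label{thm:main}
Let $G=\SL_n$ and let $V$ be a finite-dimensional $G$-module without trivial summands. Then \RF\ fails if and only if
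$V$ or $V^*$ is one of the following:
\begin{itemize}
\item[\sf (i)] $m\vp_1+k\vp_1^*$, where $0<m<n$ and one of three conditions holds:\\
$k=0$ and $n\not\equiv0,\pm1\pmod m$; \ or \ $k=m\le n-3$; \ or \ $0<k<m$ and $m-k\nmid n-m$;
\item[\sf (ii)] $\vp_2+m\vp_1^*$, where $n$ and $m$ are even and $2\le m\le n-4$;
\item[\sf (iii)] $2\vp_2$, where $n\ge8$ is even;
\item[\sf (iv)] $2\vp_2+\vp_1$, where $n\ge5$;
\item[\sf (v)] $2\vp_2+\vp_1^*$, where $n=7$ or $n\ge9$.
\end{itemize}
All these modules are coregular. The algebra $\gS(\es)^S$ is a polynomial ring if and only if $V$ is coregular and neither $V$ nor $V^*$ is listed in
{\sf (i)}--{\sf (v)}.
\end{thm}

Item {\sf (i)} is quoted from~\cite{Y}. Indeed, let $V=m\vp_1+k\vp_1^*\ne0$ with $m\ge k$. If $m\ge n$, then the generic stabiliser is zero and
$\cR=\cA$. If $m<n$, then $V$ is coregular, and the main result of~\cite{Y} says that \FA\ fails exactly under the conditions in {\sf (i)}.
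The cases $V=0$ and $V=\g$ were mentioned in the Introduction.

Adding the negative cases of \cite[Table~1]{exc} and \cite[Table~1]{PY}, we obtain the solution of Yakimova's problem.
The numbering of fundamental weights is that of these two papers.

\begin{cl}\label{cl:all}
Let $G$ be simple and simply connected, and let $V$ be a coregular $G$-module without trivial summands. Then $\gS(\es)^S$ is a polynomial ring
unless, up to a diagram automorphism, $(G,V)$ is listed in Theorem~\ref{thm:main} or below. For the listed pairs it is not.
\[
\begin{array}{ll@{\qquad}ll}
{\sf B}_3: & \vp_1+\vp_3; & {\sf D}_4: & 2\vp_1+\vp_3;\\
{\sf B}_4: & 2\vp_4; & {\sf D}_5: & \vp_4+\vp_5,\ \ \vp_1+\vp_4+\vp_5,\ \ \vp_1+2\vp_4;\\
{\sf B}_5: & m\vp_1+\vp_5\ \ (m=1,2); & {\sf D}_6: & m\vp_1+\vp_5\ \ (m=1,2,3);\\
{\sf F}_4: & \vp_1; & {\sf E}_6: & 2\vp_1,\ \ \vp_1+\vp_5;\\
{\sf E}_7: & \vp_1,\ \ 2\vp_1. & &
\end{array}
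\]
\end{cl}

(The pair $({\sf D}_4,2\vp_1+2\vp_3)$ is absent from Table~1 in the February 2018 version of~\cite{PY}. Its generic stabiliser is $\tri$, so by
Lemma~\ref{lm:ind1} it does not affect this list.)

{\it\bfseries Explanations to the table.} Table~\ref{table} shows the modules $W$ that need individual attention. We have $n\ge3$ in
item~1 and $n\ge4$ elsewhere. In items~1 and~2, $N=n-m-k$ is at least $2$. Item~2a covers the case where $n$ is even or $k>0$, and item~2b the case where
$n$ is odd and $k=0$; the first line of each is for even $N$, the second for odd $N$. The symbols $\gt t_j$, $\gt u_j$, $\gt n_j$ denote a toral, an Abelian unipotent, and
some unipotent Lie algebra of dimension $j$. In item~6, $m,k\le2$, $m+k\le3$, and $\gt h_{m,k}$ is the generic stabiliser of $\SL_3$ on
$m\bbk^3+k(\bbk^3)^*$. The generic stabilisers are described in the sections that follow, cf.~\cite{alela}.

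\begin{table}[htbp]
\caption{The modules left by Proposition~\ref{prop:red}}\label{table}
\begin{center}\small
\begin{tabular}{c>{$}l<{$}>{$}l<{$}l}
No. & W & \text{generic stabiliser} & \RF\\ \hline\hline
1 & \gS^2U^*+mU+kU^* & \gt{so}_N & $+$\\ \hline
2a & \La^2U^*+mU+kU^* & \gt{sp}_N & $-$ iff $k=0$, $m\ge2$, $N\ge4$\\
 & & \gt{sp}_{N-1}\ltimes\gt n_N & $+$\\
2b & \La^2U^*+mU & \gt{sp}_{N-2}\ltimes\gt n_{2N-2} & $+$\\
 & & \gt{sp}_{N-1}\ltimes\gt u_{N-1} & $+$\\ \hline
3 & \gS^2U^*+\La^2U^*,\ \ \gS^2U^*+\La^2U & \gt t_r & $+$\\ \hline
4a & \La^2U^*+\La^2U & r\,\tri & $+$\\
4b & \La^2U^*+\La^2U+U & \gt u_r & $+$\\ \hline
5a & 2\La^2U^* & r\,\tri\ (n\text{ even}),\ \gt u_{2r}\ (n\text{ odd}) & $-$ iff $n\ge8$ is even\\
5b & 2\La^2U^*+U & \gt u_r\ (n\text{ even}),\ \gt u_{r-1}\ (n\text{ odd}) & $-$ iff $n=7$ or $n\ge9$\\
5c & 2\La^2U^*+U^* & \gt u_r & $-$ iff $n\ge5$\\ \hline
6 & \La^3U^*+mU+kU^*,\ n=6 & \gt h_{m,k}\oplus\gt h_{m,k} & $+$\\
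7a & \La^3U^*,\ n=7,\,8 & {\sf G}_2,\ \ \gt{sl}_3 & $+$\\
7b & \La^3U^*+U,\ \La^3U^*+U^*,\ n=7,\,8 & \gt{sl}_3,\ \ \gt t_2 & $+$\\
8 & 2\La^3U^*,\ n=6 & \gt t_2 & $+$\\ \hline
\end{tabular}
\end{center}
\end{table}

\begin{prop}\label{prop:red}
Suppose that $W$ is not $\g$, is not of the form $mU+kU^*$, and that neither $W$ nor $W^*$ is in Table~\ref{table}. Then its generic stabiliser has index at most $1$, and
\RF\ holds.
\end{prop}
\begin{proof}
Every subalgebra of $\tri$ has index at most $1$, so we may assume that $n\ge3$. By the theorem of Andreev, Vinberg, and Elashvili~\cite{ave}, the
generic stabiliser is zero if the Dynkin index of $W$ exceeds that of $\g$. The Dynkin index is additive. Up to duality, the non-trivial simple
modules in the permitted range are $U$, $\La^2U$, $\gS^2U$, $\g$, of indices $1$, $n-2$, $n+2$, $2n$, and $\La^3U$ for $n=6,7,8$, of indices $6,10,15$.
Call $U$ and $U^*$ {\it vector summands}. For $n\ge4$, call $\La^2U$ and $\La^2U^*$ {\it skew summands}. The following sums of index at most $2n$ remain.

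\textbullet\ Items 1 and 2 with $N\le1$. The generic stabiliser has dimension at most $1$ by Lemma~\ref{lm:stab}.

\textbullet\ Two skew summands and at least two vector summands. If the skew summands have stabiliser $r\,\tri$, it acts on $U$
through $r$ planes, and two generic vectors or covectors have zero stabiliser in it. For the other case see Lemma~\ref{lm:kron}.

\textbullet\ At least three skew summands, so that $n\le6$. For $n=4$, three generic vectors of the $\gt{so}_6$-module $\La^2U$ have stabiliser $\gt{so}_3$.
For $n=5$ see Lemma~\ref{lm:kron}. For $n=6$, two of the summands have stabiliser $\bigoplus_{i=1}^3\gt{sl}(U_i)$. The third contains
$U_1\otimes U_2\oplus U_1\otimes U_3$, where the generic stabiliser is $\tri$.

\textbullet\ $n=6$, with $\La^3U$ and a skew summand. A generic trivector has stabiliser $\gt{sl}(U')\oplus\gt{sl}(U'')$, where $U=U'\oplus U''$. A generic
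element of $U'\otimes U''$ reduces it to $\gt{sl}_3$, and one of $\La^2U'\oplus\La^2U''$ then reduces it to $\tri$.

\textbullet\ $\La^3U^*+mU+kU^*$ with $n=6$ and $(m,k)$ outside the range of item~6, where $\gt h_{m,k}=0$; or with $n=7$ and $m+k\ge2$, where two generic vectors have stabiliser
$\tri$ in ${\sf G}_2$.
\end{proof}

By \eqref{eq:FA}, Theorem~\ref{thm:main} is thus reduced to the last column of the table and the coregularity of the negative items.

\section{One bilinear form with vectors and covectors}
\label{sect:one}

\subsection{Some linear algebra}
Let $b'$ be a skew form on an $N$-dimensional space $E$, and let $K$ be a subspace of $\ker b'$. The {\it type\/} of these data is
$(\rho,\kappa)=(\dim\ker b',\dim K)$. Let $C$ be the space of symmetric forms on $E$ that vanish on $K\times K$. Let $\Gamma$ be the connected group of
isometries of $b'$ acting trivially on $\ker b'$. For $c\in C$, write $\det(b'+tc)=\sum_j\delta_j(c)t^j$.
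We use the same notation for a symmetric $b'$, with $C$ consisting of skew forms.

\begin{lm}\label{lm:forms}
{\sf (i)} Let $b'$ be skew, and let $\bar N\in\{0,1\}$ be the parity of $N$. The $\delta_j$ with $j>0$, $j\equiv N\pmod2$, and
$\max\{\rho,2\kappa+\bar N\}\le j\le N$ are algebraically independent. The other $\delta_j$ with $j>0$ vanish.

{\sf (ii)} In types $(0,0)$, $(1,0)$, $(1,1)$, these $\delta_j$ generate $\bbk[C]^\Gamma$. In type $(2,1)$, with $\ker b'=\langle e,f\rangle$ and $K=\bbk e$, this
ring is freely generated by $c(e,f),c(f,f),\delta_4,\delta_6,\dots,\delta_N$.

{\sf (iii)} If $b'$ is symmetric of corank at most $1$, then $\delta_2,\delta_4,\dots,\delta_{2[N/2]}$ are algebraically independent.
\end{lm}
Types $(1,0)$ and $(1,1)$ in {\sf (ii)} are known, see \cite[Theorem~4.4]{ppy} and \cite[Lemma~5.1]{PY}.
\begin{proof}
For $\rho=0$, all this is the invariant theory of $\gt{sp}_N$ and $\gt{so}_N$. We use two identities. First, write $E=\ker b'\oplus E_1$, and let
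$c_0$, $w$, $c_1$ be the blocks of $c$. If $c_0$ is invertible, then
\begin{equation}\label{eq:schur}
\det(b'+tc)=t^\rho\det c_0\cdot\det\bigl(b'|_{E_1}+t(c_1-w^Tc_0^{-1}w)\bigr).
\end{equation}
Second, write $E=K\oplus E_1$, and let $w\colon E_1\to K^*$ be the map given by $c$. The determinant vanishes unless $w$ is onto, and then
\begin{equation}\label{eq:border}
\det(b'+tc)=a(w)\,t^{2\kappa}\det\bigl((b'+tc)|_{\ker w}\bigr).
\end{equation}
Here $a(w)\ne0$ is multiplied by $\lambda^{2\kappa}$ when $w$ is multiplied by $\lambda$, and the form $c|_{\ker w}$ is arbitrary.

Identity \eqref{eq:schur} proves {\sf (i)} for $\kappa=0$. For generic $w$, the corank of $b'|_{\ker w}$ is $\max\{\rho-2\kappa,\bar N\}$, so \eqref{eq:border} proves {\sf (i)} in
general. A skew form vanishes on every line, so \eqref{eq:border} with $K=\ker b'$ also proves {\sf (iii)}.

{\sf (ii)} If $c_0$ is invertible, $\Gamma$ moves the block $w$ in \eqref{eq:schur} to zero. Hence in types $(1,0)$ and $(2,1)$ the proposed generators do generate
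once $c(e,e)$, respectively $c(e,f)$, is inverted; here $e$ spans $\ker b'$ in type $(1,0)$. No denominators are needed if the remaining generators stay independent where that function
vanishes. In type $(1,0)$, this is {\sf (i)} for type $(1,1)$. In type $(2,1)$, take $c$ making $f$ orthogonal to a complement $E'\ni e$. Then
$\det(b'+tc)=t\,c(f,f)\det((b'+tc)|_{E'})$, and $E'$ has type $(1,1)$.

In type $(1,1)$, fix $w\ne0$. The subgroup $\Hom(E_1,K)\subset\Gamma$ shows that an invariant then depends only on $c|_{\ker w}$. The space $\ker w$ has type $(1,0)$, and
the stabiliser of $w$ in $\Sp(E_1)$ induces the whole of its group $\Gamma$. By \eqref{eq:border}, the invariant is a polynomial in the $\delta_j$ for this $w$. Since $\Sp(E_1)$ is transitive on
the non-zero $w$, it is so everywhere.
\end{proof}

\subsection{Items 1 and 2}
A point of $W$ is $x=(b,v_1,\dots,v_m,\xi_1,\dots,\xi_k)$, with $b$ a symmetric or skew form. Let $\eta$ be the list of the $m+k$ covectors $b(v_i,\cdot)$ and $\xi_j$. Let $E$ be their
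common kernel, $b'=b|_E$, and $K=E\cap\ker b$. This defines $C$, $\Gamma$, and the type of $x$. For $\gamma\in\g$, the form
\[
c_\gamma(u,u')=b(\gamma u,u')-b(u,\gamma u')
\]
has the symmetry opposite to that of $b$. If $b$ is skew and $n$ is odd, let $e\in U$ be the vector of its Pfaffians of order $n-1$. It spans $\ker b$ when $b$ has corank $1$.

\begin{lm}\label{lm:stab}
For any $x$, the map $\gamma\mapsto c_\gamma|_E$ takes $\g$ onto $C$. For generic $x$, it identifies $\g_x^*$ with $C$, and $\gS(\g_x)^{\g_x}$ with $\bbk[C]^\Gamma$.
\end{lm}
\begin{proof}
As $\gamma$ runs over $\gt{gl}(U)$, the form $c_\gamma$ runs over all forms of its symmetry that vanish on $\ker b\times\ker b$. Scalar matrices give zero. This proves the first claim.

Let $b$ be generic. Then $\g_b$ consists of the operators $sb$, where $s\colon U^*\to U$ lies in $\gS^2U$ if $b$ is skew, and in $\La^2U$ if $b$ is symmetric. If $b$ is invertible or $k=0$, then
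$sb\in\g_x$ means that $s$ kills $\eta$. Otherwise $s$ is defined modulo $e^2$ and $\xi_j\circ sb=0$ means $s\xi_j\in\bbk e$. We normalise $s$ by $s\xi_1=0$; the symmetry of $s$ then gives $s\xi_j=0$ for all $j$. In
every case $\g_x$ is the image of $\gS^2E$, respectively $\La^2E$. It acts on $E$ by the operators $sb'$, which form the Lie algebra of $\Gamma$. Finally, $\tr(\gamma sb)$ is the value of $c_\gamma$ on
$s$, up to a constant factor.
\end{proof}

Assume that $N\ge2$ and put
\[
\sum_j\Delta_jt^j=\det\begin{pmatrix}b+tc_\gamma&\eta^T\\ \eta&0\end{pmatrix}.
\]
If the covectors $\eta$ are independent, then $\Delta_j(x)$ is a non-zero multiple of $\delta_j(c_\gamma|_E)$. So $\Delta_j\in\cR$ by \eqref{eq:R}.
If $b$ is skew and $m$ is odd, let $f=\sum_i(-1)^i\Pf_i\cdot v_i$, where $\Pf_i$ is the Pfaffian of the Gram matrix of the $v_j$ with $j\ne i$. For $k=0$ we have $f\in\ker b'$.

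\begin{thm}\label{thm:one}
Items 1 and 2 have \RF, except when $b$ is skew, $k=0$, $n$ and $m$ are even, and $2\le m\le n-4$. In that case put $F=\Pf b$ and $F'=\Pf(b(v_i,v_j))$. Then
\begin{equation}\label{eq:hyp}
\cR=\cA[H_2,H_4,\Delta_4,\Delta_6,\dots,\Delta_N]/(H_2^2+FH_4-4F'^2\Delta_4)
\end{equation}
for certain $H_2\in\cR_2$ and $H_4\in\cR_4$, the ring $\cA$ is polynomial, and \RF\ fails.
\end{thm}
\begin{proof}
Let $F=\det b$ if $b$ is symmetric, $F=\Pf b$ if $b$ is skew and $n$ is even, $F=\xi_1(e)$ if $b$ is skew, $n$ is odd and $k=1$, and $F=1$ otherwise. If $F\ne1$, it is irreducible.

{\bf Step 1: the ring $\cR_F$.} On a big open subset of $W_F$, the form $b$ is non-degenerate on one of the following spaces: $U$; $\ker\xi_j$ for some $j$; $U/\bbk e$, when $k=0$. The covectors of $\eta$,
with that $\xi_j$ omitted, are arbitrary covectors on this space, and they are fewer than its dimension. Hence they are independent on a big open subset, and there their Gram matrix defines a submersion.
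The corank of the Gram matrix is $\rho-\kappa$. Symmetric matrices of corank $\ge2$, and skew matrices of corank $\ge3$, have codimension at least~$3$.
Thus, on a big open subset of $W_F$, only the following types occur, the generic one being named first.

\textbullet\ $b$ symmetric: $\rho=0$ or $1$. Take $\Delta_2,\Delta_4,\dots,\Delta_{2[N/2]}$. If $N$ is even, replace $\Delta_N$ by its square root, a Pfaffian.

\textbullet\ Item 2a: $(0,0)$ or $(2,0)$ for even $N$, and $(1,0)$ for odd $N$. Take all $\Delta_j$ with $0<j\le N$ and $j\equiv N\pmod 2$.

\textbullet\ Item 2b, $N$ odd: $(1,1)$ or $(3,1)$. Take $\Delta_3,\Delta_5,\dots,\Delta_N$.

\textbullet\ Item 2b, $N$ even: $(2,1)$. Here $e,f$ is a basis of $\ker b'$. Take $c_\gamma(e,f)$, $c_\gamma(f,f)$, and $\Delta_4,\dots,\Delta_N$.

By Lemmas~\ref{lm:forms}, \ref{lm:stab}, and~\ref{lm:crit}, the chosen elements freely generate $\cR_F$ over $\cA_F$. This settles the cases with $F=1$. In the others,
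let $y$ be a generic point of $\{F=0\}$. The covectors $\eta$ are independent at $y$, and it remains to check {\sf (b)} of Lemma~\ref{lm:crit} there, after changing the generators if necessary.

{\bf Step 2: $b$ is symmetric or $k>0$.} If $b$ is symmetric, then $\rho\le1$ at $y$. If $b$ is skew and $k\ge2$, then $y$ has the generic type. If $b$ is skew, $k=1$, and $N$ is even, then $y$ has type $(2,1)$.
In these cases Lemma~\ref{lm:forms} gives {\sf (b)}.

If $b$ is skew, $k=1$, and $N$ is odd, then $y$ has type $(1,1)$. Let $H_1$ be $\Delta_1$ divided by the highest possible power of $F$, so that $H_1(y)$ is a non-zero linear form. Suppose it is algebraic over the independent
elements $\Delta_3(y),\dots,\Delta_N(y)$. Then it factors through $C$ and is $\Gamma$-invariant. But $\bbk[C]^\Gamma$ has no elements of degree $1$. So {\sf (b)} holds with $H_1$ in place of $\Delta_1$.

{\bf Step 3: $b$ is skew, $n$ is even, and $k=0$.} For $N=2$ use Lemma~\ref{lm:ind1}, and assume now that $N\ge3$. At $y$ we have $K=\ker b$ and $\dim K=2$. Choose a complement $U_1$ of $K$ containing all the $v_i$.
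Deform $y$ by replacing $b$ with $\ve J\oplus b_1$, where $b_1=b|_{U_1}$ and $J$ is an area form on $K$ such that $F=\ve$. The space $E=K\oplus E_1$, with $E_1\subset U_1$, does not depend on $\ve$, and
\[
c_\gamma|_E=\begin{pmatrix}\ve c_0&w\\ w^T&c_1\end{pmatrix}.
\]
Only $w$ depends on $\ve$, and the entries of $c_0$, $w|_{\ve=0}$, $c_1$ are independent linear functions of $\gamma$. Put $M=b_1|_{E_1}+tc_1$. Up to a non-zero constant factor,
\begin{equation}\label{eq:curve}
\sum\Delta_jt^j=\det M\cdot\det\bigl(\ve(J+tc_0)-t^2wM^{-1}w^T\bigr).
\end{equation}
In particular, the $\Delta_j(y)$ do not involve $c_0$.

{\sl Suppose that $N$ is odd.} Then $y$ has type $(3,2)$, so $F$ divides $\Delta_3$. We take
\[
c_\gamma(f,f),\ \Delta_3/F,\ \Delta_5,\dots,\Delta_N .
\]
At the points of type $(1,0)$ in Step~1, the first element is a non-zero multiple of $\Delta_1$. At $y$, the elements $\Delta_5,\dots,\Delta_N$ are independent by Lemma~\ref{lm:forms}. They depend only on $w$ and $c_1|_{\ker w}$ by \eqref{eq:border},
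and $f\notin\ker w$ for generic $w$. So we may add $c_1(f,f)$ to them. The adjugate of $b_1|_{E_1}$ is a non-zero multiple of $ff^T$. Hence, by \eqref{eq:curve}, the part of $(\Delta_3/F)(y)$ involving $c_0$ is a non-zero multiple of
the mixed determinant of $c_0$ and $(wf)(wf)^T$. Thus {\sf (b)} holds.

{\sl Suppose that $N$ is even.} Then $y$ has type $(2,2)$, and $H_2=\Delta_2/F$ lies in $\cR$. We have $\Delta_0=F^2F'^2$, with $F'=1$ if $m=0$. So the constant in \eqref{eq:curve} is $F'^2/\det(b_1|_{E_1})$. Write
$w(b_1|_{E_1})^{-1}w^T=\alpha J$; the function $\alpha$ is non-zero because $N\ge4$. Expanding \eqref{eq:curve}, we get
\[
H_2=F'^2\bigl(-2\alpha+\ve(\det c_0+h)\bigr),\qquad \Delta_4=F'^2\bigl(\alpha^2+\ve h'+O(\ve^2)\bigr),
\]
where $h$ and $h'$ have degree at most $1$ in $c_0$. Therefore $H_4=(4F'^2\Delta_4-H_2^2)/F$ lies in $\cR$, and $H_4(y)$ contains the term $4F'^4\alpha\det c_0$.
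The elements $\Delta_4(y),\dots,\Delta_N(y)$ are independent, and $H_2(y)^2=4F'^2\Delta_4(y)$. It follows that $H_2,H_4,\Delta_6,\dots,\Delta_N$ are independent at $y$. We have now shown that
\[
\cR_F=\cA_F[H_2,\Delta_4,\Delta_6,\dots,\Delta_N],\qquad \cR_{F'}=\cA_{F'}[H_2,H_4,\Delta_6,\dots,\Delta_N].
\]
For $m=0$ the second equality is \RF.

Let $m\ge2$, and let $\cR'$ be the right-hand side of \eqref{eq:hyp}. Its relation is monic in $H_2$, so $\cR'$ is a free $\cA$-module. As $F$ and $F'$ are coprime,
$\cR'=\cR'_F\cap\cR'_{F'}=\cR_F\cap\cR_{F'}=\cR$. Modulo the ideal generated by the elements of $\cA$ vanishing at $0$, the class of $H_2$ is a non-zero nilpotent. Hence \RF\ fails.
Finally, $F$ and the $b(v_i,v_j)$ with $i<j$ freely generate $\cA$, by Witt's theorem and Igusa's lemma.
\end{proof}

\section{Two bilinear forms}
\label{sect:two}

\subsection{A symmetric and a skew form}
Item~3 is the subject of \cite[Examples~6.1 and~6.2]{cov}. We include a short proof for completeness. Recall Kostant's theorem~\cite{ko}: at a regular element of a semisimple Lie algebra, the gradients of the basic invariants
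form a basis of the centraliser, and the regular elements form a big open subset.

\begin{prop}\label{prop:toral}
Item 3 has \RF.
\end{prop}
\begin{proof}
Let $q$ be the symmetric form. When $q$ is invertible, the skew summand is the adjoint module of $\gt{so}(q)$. In both cases below we give $r$ elements of $\cR_1$ which, for invertible $q$, span the same space as the gradients of the basic
invariants of $\gt{so}(q)$. By Kostant's theorem and Lemma~\ref{lm:crit}, it then suffices to find a point with $\det q=0$ where they are independent.

For $(q,\omega)\in\gS^2U^*\oplus\La^2U^*$, take the coefficients of $t^2,\dots,t^{2r}$ in $\det(q+t\omega)$, replacing the last one by $\Pf\omega$ if $n$ is even. Differentiate them with respect to $\omega$ in the direction $c_\gamma$, formed with $b=q$.
If $q$ has corank $1$, the derivatives are independent for generic $\omega$, by Lemmas~\ref{lm:forms}{\sf (iii)} and~\ref{lm:stab}.

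For $(q,\beta)\in\gS^2U^*\oplus\La^2U$, put $X=\beta q$ and take $X,X^3,\dots,X^{2r-1}$. If $n$ is odd, these are independent for a generic pair supported on a hyperplane. If $n$ is even, replace $X^{2r-1}$ by the polynomial map
$Y=\det q\cdot\Pf\beta\cdot X^{-1}$. Take the direct sum of a generic pair on $\bbk^{n-2}$ and a pair on $\bbk^2$ with $\beta\ne0$ and $q$ of rank $1$. Then $X,\dots,X^{2r-3}$ are independent on $\bbk^{n-2}$, while $Y$ vanishes there and $Y\ne0$.
\end{proof}

\subsection{A skew form and a bivector}
For an operator $T$, put $Q(T)=\tr T^2-\frac12(\tr T)^2$. On $\gt{gl}_2$, this is the Casimir element of $\tri$.

Let $\omega$ be a symplectic form on $U=\bbk^{2r}$. If $X$ is self-adjoint for $\omega$, its Jordan blocks come in pairs, and $\det(z-X)=p(z)^2$ with $p$ monic and $p(X)=0$. Put
\[
B=\bbk[z]/(p),\qquad P=p(z)(z-X)^{-1}=\sum_{i=0}^{r-1}p_i(z)X^i .
\]
Here $p_{r-1}=1$. We call $X$ {\it regular\/} if all its eigenspaces have dimension $2$, that is, if $U\simeq B^2$ as a $\bbk[X]$-module. The regular $X$ form a big open set, since skew forms of corank $\ge4$ have codimension $6$.
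For a regular $X$, the vectors $v$ such that $v,Xv,\dots,X^{r-1}v$ are independent also form a big open set, and we call them {\it regular\/} too.

\begin{lm}\label{lm:onto}
If $X$ and $v$ are regular, then $\gamma\mapsto Q(P\gamma)$ and $\gamma\mapsto\omega(\gamma Pv,Pv)$ map $\g$ onto $B$.
\end{lm}
\begin{proof}
Let $u_1,u_2$ be a basis of $U$ over $\bbk[X]$. On $U\otimes B$ we have $PX=zP$. So the image of $P$ is the free direct summand with basis $Pu_1,Pu_2$. Given a $2\times2$ matrix $\mu$ over $B$, define $\gamma\in\gt{gl}(U)$ by
\[
\gamma X^iu_a=0\quad(i<r-1),\qquad \gamma X^{r-1}u_a=\mu_{1a}(X)u_1+\mu_{2a}(X)u_2 .
\]
Then $P\gamma$ acts on that summand by $\mu$, so $Q(P\gamma)=Q(\mu)$, which is an arbitrary element of $B$. Adding a scalar to $\gamma$ adds a scalar to $\mu$ and does not change $Q(\mu)$.

Next, $\omega(\gamma Pv,Pv)=\sum p_ip_j\,\omega(\gamma X^iv,X^jv)$. The numbers $\omega(\gamma X^iv,X^jv)$ with $i,j<r$ are arbitrary, and they vanish for scalar $\gamma$. The $p_i$ form a basis of $B$ containing $1$, and the second claim follows.
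\end{proof}

Consider item~4. A point of $W$ is $(\omega,\beta)$ or $(\omega,\beta,v)$. Put $X=\beta\omega$ and $\epsilon=n-2r$. Then $\det(z-X)=z^\epsilon p(z)^2$, where $p$ is monic of degree $r$ with coefficients in $\cA$.
Generically $U$ is the direct sum of the eigenplanes $U_1,\dots,U_r$ belonging to the roots $\lambda_i$ of $p$ and, for odd $n$, of the line $\ker\omega$. The stabiliser of $(\omega,\beta)$ is $\bigoplus\gt{sl}(U_i)$ for either parity of $n$.
It follows that $X^\epsilon p(X)=0$. So $P=z^\epsilon p(z)(z-X)^{-1}$ is a polynomial in $z$, and for odd $n$ we have $\omega P(0)=\omega p(X)=0$. Define
\[
\Phi(z)=Q(P\gamma)\ \text{ in item 4a},\qquad \Phi(z)=z^{-\epsilon}\omega(\gamma Pv,Pv)\ \text{ in item 4b}.
\]
Let $H_0+H_1z+\dots+H_{r-1}z^{r-1}$ be the remainder of $\Phi$ modulo $p$. A similar pairing of quadratic and linear invariants occurs for $\Sp_{2n}$ in the last part of \cite[Section~5]{PY}.

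\begin{thm}\label{thm:dual}
In item 4, the elements $H_0,\dots,H_{r-1}$ freely generate $\cR$ over $\cA$, provided that $H_0$ is replaced by $H_0/\Pf\omega$ in item 4b with $n$ even.
In particular, $\gt{sl}_n\ltimes(\La^2U\oplus\La^2U^*)$ has \FA\ for odd $n$.
\end{thm}
\begin{proof}
At a generic point, $P(\lambda_i)$ is a non-zero multiple of the projection onto $U_i$. So $\Phi(\lambda_i)$ is a non-zero multiple of the Casimir element of $\gt{sl}(U_i)$ in item~4a. In item~4b it spans the stabiliser in $\gt{sl}(U_i)$ of the
component of $v$ in $U_i$. When the roots of $p$ are simple, the $H_j$ span the same space as the $\Phi(\lambda_i)$. Hence $H_j\in\cR$, and {\sf (a)} of Lemma~\ref{lm:crit} holds.

{\sl Let $n$ be even.} Lemma~\ref{lm:onto} gives {\sf (b)} for all divisors except $\{\Pf\omega=0\}$. A generic point of that divisor is obtained from a generic point of $W$ by multiplying $\omega|_{U_1}$ by $\ve$ and letting $\ve\to0$.
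The roots of $p$ remain simple, and $\lambda_1$ and $\Pf\omega$ are proportional to $\ve$. In item~4a, the $\Phi(\lambda_i)$ remain non-zero multiples of the Casimir elements. In item~4b, $\Phi(\lambda_1)=H_0+\lambda_1H_1+\cdots$ vanishes to order exactly
one. So $\Pf\omega$ divides $H_0$. At $\ve=0$, the span of $H_0/\Pf\omega,H_1,\dots,H_{r-1}$ contains the $r$ independent linear forms $\Phi(\lambda_1)/\ve,\Phi(\lambda_2),\dots,\Phi(\lambda_r)$.

{\sl Let $n$ be odd.} If $p(0)\ne0$, then $U=\ker\omega\oplus\im X$ and $z$ is invertible in $B$. Modulo $p$, the operator $P$ is zero on $\ker\omega$, and on $\im X\simeq U/\ker\omega$ it is $z$ times the operator of Lemma~\ref{lm:onto}.
For a fixed $\omega$ of corank $1$, the operator induced by $X$ on $U/\ker\omega$ is an arbitrary self-adjoint one. This gives {\sf (b)} off the divisor $\{p(0)=0\}$. That divisor is irreducible: for such an $\omega$, it says that the Pfaffian of the image
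of $\beta$ in $\La^2(U/\ker\omega)$ vanishes.

Take a generic $v$, and the direct sum of a generic pair on $\bbk^{n-3}$ and the pair $\omega=e_1^*\wedge e_2^*$, $\beta=e_1\wedge e_3$ on $\bbk^3$. Let $X''$ be the part of $X$ on $\bbk^3$. It has rank one, $X''^2=0$, and $\omega X''=0$. Write $p=z\tilde p$; the roots of $p$ are simple. On $\bbk^3$ we have
$P=\tilde p(z)(z+X'')$, and on $\bbk^{n-3}$ the operator $P$ is divisible by $z^2$. Therefore
\[
\Phi(0)=\tfrac12\tilde p(0)^2(\tr X''\gamma)^2,\quad\text{respectively}\quad \Phi(0)=\tilde p(0)^2\,\omega(\gamma X''v,v''),
\]
where $v''$ is the component of $v$ in $\bbk^3$. This function is non-zero and involves only the $\bbk^3$-block of $\gamma$. The values of $\Phi$ at the other roots are as at a generic point and involve the other diagonal blocks. So {\sf (b)} holds.

Finally, for odd $n$, a generic pair $(\omega,\beta)$ is determined by $p$ up to $\SL_n$, and every monic $p$ occurs. By Igusa's lemma, $\cA$ is a polynomial ring in item~4a.
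\end{proof}

\subsection{Pencils of skew forms}
Let $\cB_j$ be the space of binary forms of degree $j$. Multiplication by the universal form of degree $i$ has a transpose, and we set
\[
M_{i,j}=\ker\bigl(\bbk[\cB_i]\otimes\cB_{i+j}^*\to\bbk[\cB_i]\otimes\cB_j^*\bigr).
\]

\begin{lm}\label{lm:nonfree}
If $i\ge2$ and $j\ge0$, then $M_{i,j}$ is not a free $\bbk[\cB_i]$-module.
\end{lm}
\begin{proof}
Multiplication by a non-zero form is injective. So the cokernel of our map is supported at the origin, and it is non-zero. Its projective dimension is therefore $\dim\cB_i\ge3$. A free kernel would make it at most $2$.
\end{proof}

\begin{thm}\label{thm:even}
Let $n=2r\ge4$. In items 5a, 5b, 5c, put $a=2r-4$, $2r-5$, $2r-3$, respectively. Then $\cA=\bbk[\cB_r]$, and \RF\ holds if and only if $a<r$. Thus it fails exactly for $n\ge8$, $n\ge10$, $n\ge6$, respectively.
\end{thm}
\begin{proof}
Write $\omega=s\omega_1+t\omega_2$ for the pencil and $p=\Pf\omega\in\cB_r$. If $p$ is square-free, the pencil is a direct sum of $r$ pencils on planes, and $p$ determines it up to $\SL_n$. Its isotropy group $(\SL_2)^r$ has
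open orbits in $U$ and in $U^*$. Every $p$ occurs, so $\cA=\bbk[\cB_r]$ by Igusa's lemma.

Let $\cB^\circ=\cB_r\setminus\{0\}$, let $Z\subset\cB^\circ\times\mathbb P^1$ be the zero scheme of $p$, and let $\pi\colon Z\to\cB^\circ$ be the projection. It is finite and flat of degree $r$.
Let $\omega^\vee\colon U^*\to U$ be the Pfaffian adjugate. It has degree $r-1$ in $(s,t)$, and $\omega^\vee\omega=p$, $\omega\omega^\vee=p$. Hence on $Z$ the expression
\[
\Pi=\omega^\vee\omega_1/t=-\omega^\vee\omega_2/s
\]
is well defined, of degree $r-2$. In item~5a put $\Phi=Q(\Pi\gamma)$. In items~5b and~5c put $u=\Pi v$ and $u=\omega^\vee\xi$, respectively. Then $\omega u=0$ on $Z$, and we set
\[
\Phi=\omega_1(\gamma u,u)/t=-\omega_2(\gamma u,u)/s .
\]
In each case $\Phi$ is a section of $\cO_Z(a)$ that depends on $(\gamma,x)$. Let $\cE$ be the vector bundle on $\cB^\circ$ dual to $\pi_*\cO_Z(a)$. Pairing with $\Phi$ turns local sections of $\cE$ into $G$-invariant functions of $(\gamma,x)$.

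Consider the chart where $f=\Pf\omega_1$ is non-zero, and put $z=s/t$, $X=-\omega_1^{-1}\omega_2$. Up to the unit $f$, the operator $\Pi$ is the $P$ of Lemma~\ref{lm:onto}. In item~5c, $u=\Pi\omega_1^{-1}\xi$. As in the proof of Theorem~\ref{thm:dual}, Lemmas~\ref{lm:onto}
and~\ref{lm:crit} show that the $r$ coordinates of $\Phi$ freely generate $\cR_f$ over $\cA_f$. The construction is equivariant for the group $\SL_2$ acting on $(s,t)$, and the translates of our chart cover $\cB^\circ$. Also $\cR$ is the intersection of the corresponding localisations. Therefore
\[
\cR=H^0(\cB^\circ,\gS(\cE)),
\]
with $\cE$ placed in degree $d=2$ in item~5a and $d=1$ otherwise.

Now push forward the sequence $0\to\cO(a-r)\to\cO(a)\to\cO_Z(a)\to0$, noting that $a\ge-1$. If $a<r$, then $\pi_*\cO_Z(a)$ is an extension of the trivial bundle with fibre $H^1(\mathbb P^1,\cO(a-r))$ by the trivial bundle with fibre $H^0(\mathbb P^1,\cO(a))$.
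It splits, because $\dim\cB_r\ge3$ gives $H^1(\cB^\circ,\cO)=0$. So $\cE$ is trivial and \RF\ holds. If $a\ge r$, then $\pi_*\cO_Z(a)$ is the cokernel of $p\colon\cB_{a-r}\otimes\cO\to\cB_a\otimes\cO$. Hence $\cR_d=M_{r,a-r}$, which is not free.
\end{proof}

Let now $n=2r+1\ge5$. By Kronecker's normal form, $\GL_n$ has an open orbit in $2\La^2U^*$. It contains the following pencil on $U=\cB_r^*\oplus\cB_{r-1}$:
\[
\omega_\ell(\phi+f,\phi'+f')=\phi(\ell f')-\phi'(\ell f),\qquad \ell\in\cB_1 .
\]
Its stabiliser in $\gt{gl}_n$ has dimension $n$. This stabiliser contains ${\rm diag}(1,-1)$, of trace $1$, and the operators $Y_\psi\colon\phi+f\mapsto\psi(f\,\cdot)\in\cB_r^*$ for $\psi\in\cB_{2r-1}^*$. So the stabiliser in $\g$ is the
Abelian algebra $\el\simeq\cB_{2r-1}^*$, and the $G$-orbit is open. As $G$ has no characters, this orbit is big. It is therefore simply connected, and the isotropy group is $L=\exp\el$. By \eqref{eq:R},
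\begin{equation}\label{eq:open}
\cR(G,2\La^2U^*\oplus W')=\cR(L,W')\quad\text{for any $G$-module } W'.
\end{equation}
Let $f$ be the component of a vector in $\cB_{r-1}$, or of a covector in $\cB_r$. The operator $Y_\psi$ kills that vector or covector if and only if $\psi$ vanishes on the multiples of $f$.

\begin{lm}\label{lm:kron}
The generic stabiliser of $\el$ on a sum of two vector summands is zero. For $n=5$, its generic stabiliser on a skew summand has dimension at most $1$.
\end{lm}
\begin{proof}
The multiples of two coprime forms of degree at most $r$ span $\cB_{2r-1}$, which proves the first claim. Let $n=5$. A generic bivector has non-zero image in $\La^2\cB_1$, so only $Y_\psi=0$ kills it. A generic skew form has a one-dimensional kernel on $\cB_2^*$,
and any $Y_\psi$ killing the form has its image in that kernel. The $\psi$ with ${\rm rk}\,Y_\psi\le1$ form the cone over a twisted cubic, which contains no plane.
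\end{proof}

\begin{thm}\label{thm:odd}
Let $n\ge5$ be odd. Then $\cA$ is a polynomial ring in item 5. Item 5a has \RF, item 5b has \RF\ only for $n=5$, and item 5c does not have \RF.
\end{thm}
\begin{proof}
We use \eqref{eq:open}. In item~5a, $\cR=\gS(\el)$. In items~5b and~5c, $L$ is transitive on the vectors, or covectors, with a given component $f\ne0$. So $\cA=\bbk[\cB_{r-1}]$, respectively $\bbk[\cB_r]$. Since $L$ acts trivially on $\el$, we get $\cR_1=M_{r-1,r}$, respectively
$M_{r,r-1}$. Lemma~\ref{lm:nonfree} applies, except in item~5b with $r=2$. There the generic stabiliser has dimension $1$, and Lemma~\ref{lm:ind1} applies.
\end{proof}

\section{Trivectors}
\label{sect:tri}

\noindent
Let $n=6,7,8$ and $W_1=\La^3U^*$. We use the following classical facts, see~\cite[\S5]{SK}. The ring $\bbk[W_1]^G$ is generated by an irreducible polynomial $F$ of degree $4$, $7$, $16$, respectively. Each fibre $F^{-1}(t)$ with $t\ne0$ is one $G$-orbit.
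As a point $x_1$ with $F(x_1)=1$, after scaling $F$, one can take respectively the sum of volume forms on $\bbk^3\oplus\bbk^3$, the $3$-form of the imaginary octonions, and the Cartan $3$-form of $\gt{sl}_3$. Its isotropy group $L$ is
$\SL_3\times\SL_3$, ${\sf G}_2$, ${\rm PGL}_3$. Put $\el=\mathop{\rm Lie}L$.

\subsection{Degeneration to the divisor $F=0$}
We shall lift invariants of $L$ to $G$ by means of their highest components. This idea comes from the theory of $\mathbb Z_2$-contractions~\cite{coadj,contr}; see also \cite[Theorem~2.3]{exc}.

Let $\sigma$ be the following involution of $U$ fixing $x_1$: the interchange of the two copies of $\bbk^3$; the automorphism of the octonions fixing the quaternions; the map $y\mapsto-y^T$. Its eigenspaces give $U=U_+\oplus U_-$ with $\dim U_+=3$, and
$\el=\el_+\oplus\el_-$. Write $\La^{i,j}=\La^iU_+^*\otimes\La^jU_-^*$. Then $x_1=x_0+\nu$ with $x_0\in\La^{1,2}$ and $\nu\in\La^{3,0}$. Up to a scalar, $x_0$ is given by an orthogonal representation of $\gt{so}_3\simeq U_+$ on $U_-$, namely
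$\bbk^3$, $2\bbk^2$, $\bbk^5$. Put $x_t=x_0+t\nu$.

\begin{lm}\label{lm:slice}
We have $F(x_t)=t$. The map $G\times\bbk\to W_1$, $(g,t)\mapsto gx_t$, is smooth and has a big image.
\end{lm}
\begin{proof}
Let $d_s$ act by $s$ on $U_+$ and trivially on $U_-$. Then
\begin{equation}\label{eq:ds}
d_s^{-1}x_1=s\,x_{s^2}.
\end{equation}
Since $F(g^{-1}x)=(\det g)^{3\deg F/n}F(x)$ for $g\in\GL_n$, and $9\deg F/n-\deg F=2$ in all three cases, we get $F(x_t)=t$.

It remains to show that $\g x_0$ has codimension $1$. We have $\gt{gl}(U)x_1=W_1$ and $\gt{gl}(U)\nu\subset\La^{3,0}\oplus\La^{2,1}$. So the graded subspace $\gt{gl}(U)x_0$ contains $\La^{1,2}\oplus\La^{0,3}$.
The map $\Hom(U_+,U_-)\to\La^{2,1}$, $Y\mapsto Yx_0$, is a multiple of the operator $\sum{\rm ad}(e_i)\otimes e_i$ on $\gt{so}_3\otimes U_-$, where $(e_i)$ is an orthonormal basis of $\gt{so}_3$. For a summand of $U_-$ of spin $j>0$, its eigenvalues
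are among $j$, $-1$, $-j-1$, up to a common non-zero factor. So the map is bijective. Finally, $x_0$ is killed by ${\rm diag}(-2,1)$, whose trace $n-9$ is non-zero. Hence $\g x_0=\gt{gl}(U)x_0$.
\end{proof}

Let $W_2=mU+kU^*$, with points $(v_i,\xi_j)$. Let $f\in\cR(L,W_2)\subset\gS(\el)\otimes\bbk[W_2]$ be homogeneous in $\el$ and in each of the $m+k$ summands. We denote by $f^\bullet$ its component of highest total degree in $\el_-$, the
$U_-$-parts of the $v_i$, and the $U_+^*$-parts of the $\xi_j$.

\begin{lm}\label{lm:lift}
Suppose that $\cR(L,W_2)$ is freely generated by multi-homogeneous $\sigma$-eigenvectors $f_1,\dots,f_l$, and that the $f_i^\bullet$ are algebraically independent. Then $W_1\oplus W_2$ has \FA.
\end{lm}
\begin{proof}
By \eqref{eq:ds}, $G_{x_t}=d_s^{-1}Ld_s$ for $t=s^2\ne0$. An element $Y\in\el_-$ has blocks $Y'\colon U_-\to U_+$ and $Y''\colon U_+\to U_-$, and $d_s^{-1}Yd_s=s^{-1}(Y'+tY'')$.
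Let $\iota\colon\el\to\g$ be the identity on $\el_+$ and $Y\mapsto Y'$ on $\el_-$. This map is injective. As $f_i$ is a $\sigma$-eigenvector, the product of $d_s^{-1}\cdot f_i$ with a suitable power of $s$ is a polynomial $\tilde f_i(t)$ in $t$, and
$\tilde f_i(0)=\iota(f_i^\bullet)$. For $t\ne0$, the $\tilde f_i(t)$ freely generate $\cR(G_{x_t},W_2)$.

Transporting $\tilde f_i(t)$ by $G$ defines a $G$-invariant rational function $H_i$ on $\g^*\times W_1\times W_2$. It is regular by Lemma~\ref{lm:slice}, and it lies in $\cR$ by \eqref{eq:R}.
The restriction of any $H\in\cR$ to the line $\{x_t\}$ is a polynomial in the $\tilde f_i(t)$ whose coefficients are rational functions of $t$. These have no poles, because the $\tilde f_i(t)$ are algebraically independent for every $t$, including $0$.
Thus $F,H_1,\dots,H_l$ freely generate $\cR$.
\end{proof}

\subsection{Items 6, 7, and 8}

\begin{thm}\label{thm:tri}
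Items 6 and 7 have \FA.
\end{thm}
\begin{proof}
We check the hypothesis of Lemma~\ref{lm:lift}.

{\sl Let $n=6$.} Then $\el\ltimes W_2^*=\gt q\oplus\gt q$, where $\gt q=\gt{sl}_3\ltimes(m(\bbk^3)^*+k\bbk^3)$. For the permitted $(m,k)$, the algebra $\gt q$ has \FA\ by~\cite{Y}; let $h_i$ be multi-homogeneous basic invariants.
Let $\tau$ act on $\gt q^*$ by $(\gamma,v,\xi)\mapsto(-\gamma,-v,\xi)$, and write the points of $\gt q^*\oplus\gt q^*$ as $(y+y',\tau(y-y'))$. Then $f^\bullet$ is the component of highest degree in $y$. The functions
$h_i(y+y')\pm h_i(y-y')$ are $\sigma$-eigenvectors and freely generate the invariants. Their highest components are $2h_i(y)$ and $2(dh_i)_y(y')$, which are algebraically independent.

{\sl Let $n=7$ or $8$, and $W_2=0$.} The space $\el_-$ contains a Cartan subalgebra of $\el$. So the highest components of the basic invariants are their restrictions to $\el_-$, and these are independent.

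{\sl Let $n=8$, and $W_2=U$ or $U^*$.} Then $W_2$ is the adjoint module of $L$. The basic invariants are $\tr v^2$, $\tr v^3$, $\tr\gamma v$, $\tr\gamma v^2$, with $\gamma,v\in\gt{sl}_3$~\cite{takiff}. Let the subscripts $+$ and $-$ denote skew and
symmetric parts. For $W_2=U$, the highest components are the same four expressions in the symmetric matrices $\gamma_-$, $v_-$, and they are independent. For $W_2=U^*$ they are
\[
\tr v_+^2,\qquad 3\tr v_+^2v_-,\qquad \tr\gamma_-v_+^2,\qquad \tr\gamma_+v_++\tr\gamma_-v_- .
\]
Each of these involves a variable that is absent from the preceding ones.

{\sl Let $n=7$, and $W_2=U$ or $U^*$.} By \cite[Table~1 and Prop.~2.2]{exc}, $\cR({\sf G}_2,\bbk^7)$ is freely generated by the quadratic form $q(v)$ and by bi-homogeneous elements $h_2,h_3$ of degrees $2,3$. For non-isotropic $v$, they restrict to basic invariants of
$\el_v\simeq\gt{sl}_3$. They are unique up to scalars and hence are $\sigma$-eigenvectors.

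Identify $U^*$ with $U$ by $q$. Let $U'$ be the eigenspace of $\sigma$ that is counted in the definition of $f^\bullet$, and let $U''$ be the other one. For a non-isotropic $v\in U'$ we have $\el v=v^\perp$, whence $\el_-v=U''$. So $\exp\iota(\el_-)$ moves a generic point of $W_2$ into $U'$.
The $\iota(h_j^\bullet)$ are invariant under this group, being limits of invariants of $G_{x_t}$. Hence $h_j^\bullet(v)\ne0$ for generic $v\in U'$. It follows that $h_2^\bullet(v)$ is the component of highest $\el_-$-degree of the Casimir element of the $\sigma$-stable algebra $\el_v$.
This is a quadratic form of rank at least $4$, so it is irreducible. Two algebraically dependent homogeneous polynomials have proportional powers. Thus $h_2^\bullet(v)$ and the cubic $h_3^\bullet(v)$ are independent. Since $q^\bullet$ depends on $v$ alone, all three highest components are independent.
\end{proof}

The last item again has a toral generic stabiliser, and so belongs to the setting of~\cite{cov}. We treat it by the method of \cite[Section~5]{coadj}.

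\begin{prop}\label{prop:e6}
Item 8 has \RF.
\end{prop}
\begin{proof}
Consider the inner involution of the Lie algebra of type ${\sf E}_6$ that acts by $-1$ on all simple root vectors. Its eigenspaces are $\gt k=\gt{sl}_6\oplus\tri$ and $\gt p=\La^3\bbk^6\otimes\bbk^2\simeq W$, and $\gt p$ contains a regular nilpotent element.
The non-regular elements of $\gt p$ form a cone that is stable under $\SL_6\times\SL_2$. A divisor in that cone would be the zero set of a homogeneous invariant, so it would contain all nilpotent elements of $\gt p$. Hence the regular elements form a big open subset of $\gt p$.

For a regular $x\in\gt p$, we have $\dim\gt k_x+\dim\gt p_x=6$ and $\dim\gt p_x-\dim\gt k_x=40-38$. So $\dim\gt k_x=2$. The gradients at $x$ of the basic invariants of degrees $5$ and $9$ lie in $\gt k$, because these degrees are odd. By Kostant's theorem they form a basis of $\gt k_x$.
On the other hand, $L=\SL_3\times\SL_3$ acts on the second trivector as on two scalars and a pair of maps $\bbk^3\rightleftarrows\bbk^3$. So the generic stabiliser $\g_x$ is a two-dimensional torus, and $\g_x=\gt k_x$. The two gradients thus lie in $\cR_1$ and satisfy the conditions of Lemma~\ref{lm:crit}.
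\end{proof}

All entries of Table~\ref{table} have now been established, and Theorem~\ref{thm:main} is proved.

\end{document}
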